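\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{Products of odometers and $\boldsymbol\beta$-adic Halton sequences\\ with arbitrary real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofer, Iac\`o and Tichy studied Halton sequences whose bases belong to a special family of Pisot numbers. We consider arbitrary real bases greater than one, excluding only pairs which generate the same field and also have a common power. We show that the product of the associated odometers is uniquely ergodic if and only if it is ergodic, and that this is equivalent to uniform distribution of the Halton sequence. The bases may be transcendental and the spectra need not be discrete. For the bases to which the original construction applies we obtain an explicit necessary and sufficient condition, with no pairs excluded.
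\end{abstract}

\section{Introduction}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. A sequence $(\mathbf x_n)_{n\ge0}$ in $[0,1]^s$ is uniformly distributed (u.d.) if the averages $\frac1N\sum_{n<N}f(\mathbf x_n)$ tend to the integral of $f$ for every continuous $f$. Halton \cite{halton} obtained such sequences by reflecting the digits of $n$ in $s$ pairwise coprime integer bases. In dynamical terms, each coordinate is an orbit of an adding machine, or odometer, and the question is whether these orbits are independent.

\begin{definition}
A Borel map of a compact metric space is uniquely ergodic if it has exactly one invariant Borel probability measure. The eigenvalue group of an ergodic system consists of all $\theta\in\R/\Z$ for which $e(\theta)$ is an eigenvalue on $L^2$. Subgroups $E_1,\dots,E_s$ of $\R/\Z$ are independent if $\theta_1+\dots+\theta_s=0$ with $\theta_i\in E_i$ forces all $\theta_i=0$.
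\end{definition}

A product of ergodic systems is ergodic exactly when their eigenvalue groups are independent. If the spectra are discrete, the product measure is then the only joining, that is, the only invariant measure with the given marginals. In general this fails, as two copies of a weakly mixing system show.

Every real $\beta>1$ gives rise to a numeration system and an odometer; see Grabner, Liardet and Tichy \cite{glt}. One-dimensional sequences with irrational bases were studied by Barat and Grabner \cite{bg} and by Ninomiya \cite{nino}. Hofer, Iac\`o and Tichy \cite{hit} considered the roots $\beta_i>1$ of $x^{d_i}=b_i(x^{d_i-1}+\dots+1)$ with pairwise coprime $b_i$. They stated that the product of the odometers is uniquely ergodic, and the Halton sequence u.d., if $\beta_i^k/\beta_j^l\notin\Q$ for $i\ne j$ and $k,l\ge1$. Iac\`o, Steiner and Tichy \cite{ist} corrected this hypothesis to $\beta_i\notin\Q(\beta_j)$, and proved that the spectrum is discrete for a larger class of Pisot numbers. Discrepancy bounds were obtained by Drmota \cite{drmota} for integer bases together with the golden ratio, and by Thuswaldner \cite{thus} for multinacci bases. All these multidimensional results rest on the fact that the odometers are isomorphic to group rotations.

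Our aim is to dispense with this fact, and with the algebraic nature of the bases.

\begin{definition}
Two real numbers $\beta,\gamma>1$ are related if $\Q(\beta)=\Q(\gamma)$ and, in addition, $\beta^k=\gamma^l$ for some integers $k,l\ge1$.
\end{definition}

Either of the two hypotheses above excludes related bases, and a transcendental number is related only to itself. We prove that for arbitrary pairwise unrelated real bases the following are equivalent: independence of the eigenvalue groups, unique ergodicity of the product, and uniform distribution of the Halton sequence (Theorems \ref{main} and \ref{halton}). These properties hold for almost all bases (Theorem \ref{ae}). For the two families of recurrences singled out in \cite{hit}, one of which contains infinitely many non-Pisot numbers, we determine all u.d.\ Halton sequences (Theorem \ref{families}).

The results are in the spirit of Cobham's theorem. Compare its extensions by Durand \cite{durand} and by Byszewski and Konieczny \cite{bk}, and Kamae's theorem \cite{kamae} on sums of digits in different bases. Those results concern sequences produced by finite automata or substitutions. For all but countably many $\beta$ there is no such description, and rare long carries have to be controlled separately.

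Section 2 treats products of odometers. Section 3 contains the applications to Halton sequences.

\section{General $G$-odometers and their products}

Let $\beta>1$. The quasi-greedy expansion $1=\sum_{j\ge1}a_j\beta^{-j}$ is given by $t_0=1$, $a_j=\lceil\beta t_{j-1}\rceil-1$ and $t_j=\beta t_{j-1}-a_j$. Put
\begin{equation}\label{G}
G_0=1,\qquad G_k=a_1G_{k-1}+\dots+a_kG_0+1 .
\end{equation}
If $(a_j)$ is purely periodic, this is a linear recurrence of the kind used in \cite{hit}. Let $\K$ be the compact set of sequences $x=(x_j)_{j\ge0}$ of non-negative integers such that
\[
r_k(x):=\sum_{j<k}x_jG_j<G_k\qquad\text{for all }k .
\]
We identify each integer $n\ge0$ with its greedy expansion in $\K$. The following facts are classical. Here and below the integers $\ge2$ count as Pisot numbers.
\begin{itemize}
\item[(F1)] $G_k/\beta^k$ has a finite positive limit \cite{it}.
\item[(F2)] The words $x_{k-1}\dots x_0$ with $x\in\K$ are exactly the words formed by the first $k$ digits of greedy $\beta$-expansions of numbers in $[0,1)$. The word of $G_k-1$ is $a_1\dots a_k$ \cite{parry,bm}.
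\item[(F3)] The map $\xi\mapsto\beta\xi\bmod1$ is mixing for a probability measure equivalent to Lebesgue measure \cite{renyi,rokhlin}.
\item[(F4)] If $\beta$ is a Pisot number, then $(a_j)$ is eventually periodic \cite{schmidt}.
\end{itemize}
Fix $c_0\in(0,1]$ with $G_{k+1}-G_k\ge c_0G_k$ for all $k$. Then
\begin{equation}\label{period}
r_k(n+G_k)=r_k(n)\qquad(0\le n<c_0G_k).
\end{equation}

The odometer $\tau\colon\K\to\K$ is defined as follows. If there is a largest $m\ge0$ with $r_m(x)=G_m-1$, then $\tau$ replaces $x_0,\dots,x_{m-1}$ by zeros and increases $x_m$ by one. Otherwise $\tau x=0$. Thus $\tau n=n+1$, and every point other than $0$ has exactly one preimage. In general $\tau$ is not continuous.

The level $\lev x$ is the position of the first non-zero digit of $x$. We have
\begin{equation}\label{step}
r_k(\tau x)=0\ \text{ if }\lev\tau x\ge k,\qquad r_k(\tau x)=r_k(x)+1\ \text{ otherwise.}
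\end{equation}
If $\lev\tau x=m$, then $r_m(x)=G_m-1$. Hence the points of level $m$ on an orbit are at least $G_m$ steps apart.

The existence and uniqueness in the first lemma are known \cite{bg2}. We include a proof because we need the estimates.

\begin{lemma}\label{measure}
The odometer has a unique invariant probability measure $\mu$. It is invertible almost everywhere, and
\begin{equation}\label{mu}
\mu(\lev=m)\le1/G_m,\qquad\mu(r_m=n)\asymp1/G_m\quad(0\le n<G_m).
\end{equation}
In a finite product of odometers, every weak limit of the empirical measures of the orbit of $\mathbf0$ is invariant.
\end{lemma}

\begin{proof}
At most $N/G_m$ integers $n<N$ satisfy $r_m(n)=G_m-1$. So the open set $\bigcup_{m\ge M}\{r_m=G_m-1\}$ has measure $O(1/G_M)$ for all empirical measures and their weak limits. Let $f$ be a cylinder function, that is, a function of finitely many digits. For large $M$, the function $f\circ\tau$ agrees outside this set with a cylinder function having the same bound. Hence weak limits are invariant. The same argument applies to products.

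Let $\mu$ be any invariant probability measure. Since $\mu\{n\}\le\mu\{n+1\}$, we have $\mu\{0\}=0$, which gives invertibility. The first bound in \eqref{mu} follows from the spacing of the points of level $m$. By \eqref{step}, $\mu(r_m=n)$ is non-increasing in $n$, so it is at most $\mu(\lev\ge m)\ll1/G_m$. Consequently $\mu(r_{m+L}\ge G_m)\ge1/2$ for a constant $L$. By monotonicity,
\[
\mu(r_m=n)\ge\mu(r_m=G_m-1)\ge\mu(r_{m+L}=G_m-1)\ge1/(2G_{m+L}).
\]
This proves \eqref{mu}. In particular all invariant measures are equivalent. They are therefore all ergodic, and hence equal.
\end{proof}

Fix $k_0$. A function on $\K$ is called \emph{$R$-local} if it depends only on the values $r_{k_0}(\tau^ix)$, $0\le i\le R$. If $F$ is $R$-local and $m\ge k_0$, then $F(x)=F(n)$ whenever $r_m(\tau^Rx)=n+R$. So \eqref{mu} gives
\begin{equation}\label{local}
\sum_{0\le n<N}|F(n)|^2\ll N\|F\|_2^2\qquad(N\ge R).
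\end{equation}

Now let $\gamma>1$ be a second base, whose objects are marked by primes, and take $c_0$ valid for both bases. Let $\nu$ be a joining of $\tau$ and $\tau'$. Implied constants may depend on $\beta,\gamma,k_0$. For an interval $I$ of integers put
\[
\pi_{m,m'}(I)=\sum_{u\in I}\nu\{(x,y):\ \lev x=m,\ \lev\tau'^uy=m'\}.
\]
We call $t>0$ \emph{resonant} if there is a sequence of triples $(m,m',I)$ with
\[
m\to\infty,\qquad G'_{m'}/G_m\to t,\qquad|I|=o(G_m),\qquad\liminf G_m\pi_{m,m'}(I)>0 .
\]
Resonance means that a positive proportion of the long carries in the two systems are synchronized. The notion is symmetric, with $t$ replaced by $1/t$.

\begin{lemma}\label{resonance}
If $t$ is resonant, then $t\in\Q(\beta)=\Q(\gamma)$. If moreover $\log\beta/\log\gamma\notin\Q$, then $\beta$ or $\gamma$ is a Pisot number.
\end{lemma}

\begin{proof}
Constants in this proof may also depend on the resonant sequence. Let $A_n$ be the set of numbers $\sum_{j<n}x_j\beta^j$ with $x\in\K$ and $x_0\ne0$. By (F2), such a number $a$ determines its digits. For $\xi\in[0,1)$,
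\begin{equation}\label{full}
\beta^{-n}(a-1+\xi)\text{ has the digits }x_{n-1}\dots x_1(x_0-1),\text{ followed by those of }\xi .
\end{equation}
In particular the intervals $[a-1,a)$, $a\in A_n$, are disjoint. Define $A'_{n'}$ likewise. Given a large $n'$, let $n$ satisfy $\beta^n\le\gamma^{n'}<\beta^{n+1}$.

\emph{Step 1. There is $S\subset A'_{n'}$ with $|S|\gg\gamma^{n'}$ such that $A_n$ contains a translate of $tS$.}
For each triple $(m,m',I)$ we may assume $0\in I$, after applying a power of $\tau'$ to the second coordinate. On an orbit of $\tau\times\tau'$, mark the times $i$ at which $x$ has level $m$ and for which $y$ has level $m'$ at some time in $i+I$. Marked times have frequency $\gg1/G_m$.

Cut the orbit whenever $x$ has level $\ge m+n$ or $y$ has level $\ge m'+n'$. The cuts have frequency $\ll\beta^{-n}/G_m$, so some piece contains $\gg\beta^n$ marked times. For all but at most two of these, the partner in $i+I$ lies in the same piece. On the piece, $r_{m+n}$ and $r'_{m'+n'}$ increase by one at each step. Hence the value of $r_{m+n}$ at a marked time, minus the value of $r'_{m'+n'}$ at its partner, is constant up to $O(|I|)$. Divide by $G_m$ and let $m\to\infty$ along a subsequence on which the finitely many digit words involved are fixed. By (F1) this proves the claim.

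\emph{Step 2. Frequent differences.}
Fix $d\ge1$ and $i\in\{0,1\}$, and consider the $J$ positions $j=n'-i-dl$, $1\le l\le J$. The intervals $\gamma^{-n'}[b-1,b)$, $b\in S$, have total length $\gg1$. By (F3), \eqref{full} and the ergodic theorem, there is $\kappa>0$ with the following property: if $J$ is a large constant and $n'$ is large, at least half of the $b\in S$ have non-zero digits at $\kappa J$ or more of these positions.

Let $S_j$ consist of the numbers $b-\gamma^j$, where $b\in S$ has a non-zero digit at position $j$. Lowering a digit preserves admissibility, so all $S_j$ lie in a set with $G'_{n'}$ elements. Also $\sum_j|S_j|\gg J\gamma^{n'}$. By the Cauchy--Schwarz inequality, if $J$ is large, two of the sets share $\gg\gamma^{n'}$ elements. Thus, for two of our positions $j>j'$,
\begin{equation}\label{popular}
|A_n\cap(A_n-w)|\gg\beta^n,\qquad w=t(\gamma^j-\gamma^{j'}).
\end{equation}
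In particular $w\in\Q(\beta)$.

Take first $d=1$, $i=0$. Then $w=t\gamma^{n'}\zeta$ with $\zeta$ in a fixed finite set. Comparing two values of $n'$ with the same $\zeta$, we find $d\ge1$ with $\gamma^d\in\Q(\beta)$. Using this $d$, we obtain $t\gamma^{n'-i}\in\Q(\beta)$ for $i=0,1$. Hence $\gamma,t\in\Q(\beta)$, and the first assertion follows by symmetry.

\emph{Step 3. Conjugates.}
Assume $\log\beta/\log\gamma\notin\Q$. Suppose that $\iota$ is an embedding of $\Q(\beta)$ into $\mathbb C$ or some $\mathbb C_p$, other than the identity, with $|\iota\beta|>1$. For $\xi\in[0,1)$ with greedy expansion $\sum_{j\ge1}\varepsilon_j\beta^{-j}$ put
\[
\Phi(\xi)=\sum_{j\ge1}\varepsilon_j(\iota\beta)^{-j}.
\]
This function is bounded, right-continuous, and continuous outside a countable set. By \eqref{full},
\begin{equation}\label{affine}
\Phi\big(\beta^{-n}(a-1+\xi)\big)=(\iota\beta)^{-n}\big(\iota a-1+\Phi(\xi)\big)\qquad(a\in A_n).
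\end{equation}
Take $w$ from \eqref{popular} with $d=1$, $i=0$, and put $h=\beta^{-n}w$. Then $\Phi(\xi+h)-\Phi(\xi)=\iota h$ on a set of measure $\gg1$. Therefore the measure of the set of $(\xi,\xi')\in[0,1-h)^2$ with
\begin{equation}\label{quad}
\Phi(\xi+h)+\Phi(\xi')=\Phi(\xi)+\Phi(\xi'+h)
\end{equation}
is $\gg1$. By Fatou's lemma this measure is upper semicontinuous in $h$, so the bound persists on the closure of the set of these $h$.

The numbers $h$ stay in a compact subset of $(0,\infty)$, and $\log_\beta h\equiv\log_\beta(t\zeta)+n'\log_\beta\gamma\pmod1$. Hence finitely many translates of the closure of their logarithms cover $\R/\Z$. So the closure has positive measure, and \eqref{quad} holds for a set of triples of positive measure. Fixing a suitable $\xi$, we get a set $W\subset[0,1)^2$ of positive measure on which $\Phi(\xi_1)+\Phi(\xi_2)$ depends only on $\xi_1+\xi_2$.

By (F3), $W$ has a density point whose coordinates both have a non-zero $n$-th digit for infinitely many $n$. For these $n$ there is a square $\beta^{-n}([a-1,a)\times[a'-1,a'))$, with $a,a'\in A_n$, within $O(\beta^{-n})$ of that point. Rescaling by \eqref{affine}, we see that $W$ can be chosen with measure arbitrarily close to one. So $\Phi(\xi_1)+\Phi(\xi_2)=\Phi(\xi_3)+\Phi(\xi_4)$ for almost all solutions of $\xi_1+\xi_2=\xi_3+\xi_4$ in $[0,1)$. Right-continuity and $\Phi(0)=0$ give
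\[
\Phi(\xi_1+\xi_2)=\Phi(\xi_1)+\Phi(\xi_2)\qquad(\xi_1+\xi_2<1).
\]
In the $p$-adic case $\Phi(p^{-j}/\beta)=p^{-j}/\iota\beta$ is unbounded, which is absurd. In the complex case $\Phi$ is linear, and its values at $\beta^{-1}$ and $\beta^{-2}$ give $\iota\beta=\beta$, which was excluded.

Thus no such $\iota$ exists. So $\beta$ is an algebraic integer whose other conjugates lie in the closed unit disc, that is, a Pisot or Salem number. The same holds for $\gamma$. Suppose that both are Salem numbers. They are then units which generate the same field. This field has two real embeddings, and both numbers have modulus one in all the others. Their images in the logarithmic unit lattice lie on one line, so they have a common power. This is a contradiction.
\end{proof}

Given $M$, define $M'$ by $G'_{M'}\le G_M<G'_{M'+1}$. Let $\mathcal B=\mathcal B(M,R)$ be the set of $(x,y)$ such that $\lev\tau^ix\ge M$ or $\lev\tau'^iy\ge M'$ for some $1\le i\le R$. For large $M$ and $R$-local $F,H$ we have
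\begin{equation}\label{regular}
F(x)=F(r_M(x)),\qquad H(y)=H(r'_{M'}(y))\qquad\text{outside }\mathcal B .
\end{equation}
The set $\mathcal B$ is small, but it may carry most of the $L^2$-mass of $F$ and $H$. The next lemma shows that it carries little of their correlation.

\begin{lemma}\label{rare}
Let $\beta,\gamma$ be unrelated and $\delta>0$. If $R$ and $G_M/R$ are large enough, then all $R$-local functions $F$ on $\K$ and $H$ on $\K'$ satisfy
\[
\int_{\mathcal B}|F(x)H(y)|\,d\nu\le\delta\|F\|_2\|H\|_2 .
\]
\end{lemma}

\begin{proof}
Let $m_0$ be minimal with $c_0G_{m_0}>4R$. For $m\ge m_0$ put
\[
X_m=\{x:\max(m_0,\lev\tau x,\dots,\lev\tau^Rx)=m\},\qquad X_{m,n}=X_m\cap\{r_m=n\}.
\]
Here $0\le n<G_m$ if $m=m_0$, and $G_m-R\le n<G_m$ if $m>m_0$. By \eqref{period} and \eqref{step}, on $X_{m,n}$ we have $r_m(\tau^ix)=r_m(n+i)$ for $0\le i\le R$. Hence $F=F(n)$ there, and two visits of an orbit to $X_{m,n}$ are more than $R$ steps apart. Since $X_{m,n}$ contains the set $\{r_{m+1}(\tau^Rx)=n+R\}$, its measure is $\asymp1/G_m$. Define $m_0'$, $Y_{m'}$ and $Y_{m',n'}$ in the same way.

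Let $N_{m,m'}\le1$ be the best constant in
\[
\int_{X_m\times Y_{m'}}|FH|\,d\nu\le N_{m,m'}\|F\mathbf1_{X_m}\|_2\|H\mathbf1_{Y_{m'}}\|_2 .
\]
If all row and column sums of the matrix $(\nu(X_{m,n}\times Y_{m',n'}))_{n,n'}$ are at most $p$, then Schur's test gives $N_{m,m'}\ll p(G_mG'_{m'})^{1/2}$. The row sums are $\ll1/G_m$. For $m>m_0$ the column sums are at most
\[
\sum_{i=1}^R\nu\{\lev x=m,\ \tau'^{-i}y\in Y_{m',n'}\}\le1/G_m ,
\]
because these events are disjoint. Hence $N_{m,m'}\ll(G'_{m'}/G_m)^{1/2}$. This is trivially true for $m=m_0$ as well. By symmetry,
\begin{equation}\label{far}
N_{m,m'}\ll\min(G'_{m'}/G_m,\ G_m/G'_{m'})^{1/2}.
\end{equation}
If $m>m_0$ and $m'>m_0'$, we may also take $p=\pi_{m,m'}([-R,R])$.

The set $\mathcal B$ is the union of the $X_m\times Y_{m'}$ with $m\ge M$ or $m'\ge M'$. By \eqref{far} and Schur's test, the pairs with $G'_{m'}/G_m\notin[1/B,B]$ contribute $\ll B^{-1/2}\|F\|_2\|H\|_2$. Fix $B$ so that this is at most $\frac\delta2\|F\|_2\|H\|_2$. In the remaining pairs each index occurs boundedly often, and $G_m,G'_{m'}\gg G_M/B$. If there is no resonant number, then $N_{m,m'}\to0$ uniformly over these pairs as $G_M/R\to\infty$, and we are done.

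Otherwise, by Lemma \ref{resonance}, we may assume that $\beta$ is a Pisot number. It suffices to show
\begin{equation}\label{pisot}
\|F\mathbf1_{X_m}\|_2^2\ll(R/G_m)\|F\|_2^2 .
\end{equation}
By (F4), the runs of zeros in $(a_j)$ are bounded. So for a suitable $k=m_0+O(1)$ and all $m\ge k$,
\[
r_k(G_m-1)=\sum_{i=1}^ka_{m-k+i}G_{k-i}>R .
\]
By \eqref{period} and \eqref{step}, this number determines $F(G_m-1),\dots,F(G_m-R)$. By (F4), each of its values is already taken for some $m\le k+O(1)$. Thus \eqref{local} gives $\sum_{i=1}^R|F(G_m-i)|^2\ll R\|F\|_2^2$. This proves \eqref{pisot} for $m\ge k$, and for $m<k$ it is trivial.
\end{proof}

We also need a lemma from harmonic analysis. For functions on $\R$ write $\varphi_q(x)=\int q(z)\varphi(x+z)\,dz$.

\begin{lemma}\label{fourier}
Let $\varphi\ne0$ be continuous with compact support, let $\rho$ be a finite measure on $\R$ without atoms, and let
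\[
Kv(y)=\int b(y,u)\,v(y+u)\,d\rho(u),
\]
where $b$ is a Borel function with $|b|\le1$. For all $a,\eta>0$ there is a continuous $q$ supported in $[0,a]$ such that $\|K\varphi_q\|_2<\eta\|\varphi_q\|_2$.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $\int|\log|\hat\varphi(\xi)||(1+\xi^2)^{-1}d\xi<\infty$. So for some $\xi_0$ the points $\xi_j=\xi_0+2j/a$ satisfy $\sum_j|\log|\hat\varphi(\xi_j)||/(1+j^2)<\infty$. Hence there is $C$ such that, for every $D\ge1$, some set of $D$ indices $j\in[1,2D]$ has $|\hat\varphi(\xi_j)|\ge e^{-CD}$.

Let $A$ be a large fixed integer and $N=AD$. Let $q_0$ be the $N$-fold convolution of the uniform probability density on $[0,a/(2N)]$. Then $|\hat q_0(\xi)|=|\sin z/z|^N$ with $z=\pi a\xi/(2N)$. This is at least $e^{-D}$ at our points $\xi_j$, and at most $e^{-N}$ for $|\xi|\ge2N/a$. Consider the functions
\[
v=\varphi_q,\qquad q=q_0*\Big(\mathbf1_{[0,a/2]}\sum_jc_je(-\xi_j\,\cdot)\Big),
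\]
where $j$ runs through the chosen indices. They are supported in a fixed bounded interval $J$. By orthogonality $|\hat v(\xi_j)|\ge\frac a2e^{-(C+1)D}|c_j|$, so $\|v\|_2\gg e^{-(C+1)D}\max|c_j|$. In particular they form a space $V$ of dimension $D$. The $L^2$-norm of $\hat v$ on $|\xi|\ge2N/a$ is $\ll De^{-AD}\max|c_j|$. For $A>C+2$ this is $o(\|v\|_2)$ as $D\to\infty$, uniformly on $V$.

Let $T_h$ be convolution with $(2h)^{-1}\mathbf1_{[-h,h]}$, and take $h=c/D$ with a small constant $c$. Since $\|K\|\le\rho(\R)$, Plancherel's theorem gives $\|K(v-T_hv)\|_2\le\frac\eta2\|v\|_2$ on $V$ for large $D$. The kernel of $KT_h$ is bounded by $\rho([x-y-h,x-y+h])/(2h)$. So the square of its Hilbert--Schmidt norm on $L^2(J)$ is at most
\[
|J|\,\rho(\R)\sup_z\frac{\rho([z-h,z+h])}{2h}=o(D),
\]
because $\rho$ has no atoms. Some member $v$ of an orthonormal basis of $V$ therefore has $\|KT_hv\|_2=o(1)$, and this $v$ has the required property.
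\end{proof}

We can now show that all correlation between two odometers comes from eigenfunctions.

\begin{theorem}\label{two}
Let $\beta,\gamma>1$ be unrelated, let $\nu$ be a joining of their odometers, and let $f,g$ be cylinder functions. Then the complex measure $\omega$ on $\R/\Z$ defined by
\[
\int e(n\xi)\,d\omega(\xi)=\int f(\tau^nx)\overline{g(y)}\,d\nu\qquad(n\in\Z)
\]
is purely atomic.
\end{theorem}

\begin{proof}
Choose $k_0$ so that $f,g$ depend on the first $k_0$ digits. Let $\sigma$ be the sum of their spectral measures, so that $|\omega|\le\sigma$. For a polynomial $P(\xi)=\sum_{n\ge0}p_ne(n\xi)$ write $Pf=\sum p_nf\circ\tau^n$, and similarly $Pg$. Then $\|Pf\|_2^2+\|Pg\|_2^2=\int|P|^2d\sigma$.

Suppose that the theorem fails. After multiplying $g$ by a power of $i$, we find $\delta\in(0,1)$ and a set $Z$ of positive $\sigma$-measure, containing no atom, on which $\operatorname{Re}(d\omega/d\sigma)\ge\delta$. Thus every $P$ satisfies
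\begin{equation}\label{corr}
\operatorname{Re}\int Pf\,\overline{Pg}\,d\nu\ge\delta\int|P|^2d\sigma-2\int_{Z^c}|P|^2d\sigma .
\end{equation}
Fix $L$ so large that, for all large $k$, Lemma \ref{rare} applies with $R=2G_k$ and $M=k+L$, and $c_0G_M>3G_k$.

If $\Q(\beta)\ne\Q(\gamma)$, let $\mathcal N_\varepsilon$ be the set of all $k$. Otherwise $\log\beta/\log\gamma$ is irrational. We then fix $t\in(1/\gamma,1)\setminus\Q(\beta)$ and let $\mathcal N_\varepsilon$ be the set of $k$ with $|G'_{M'}/G_M-t|<\varepsilon$. In both cases $\mathcal N_\varepsilon$ has bounded gaps, by (F1).

\emph{Step 1. For every $\varepsilon>0$ there are $k\in\mathcal N_\varepsilon$ with $k>1/\varepsilon$, a real $\theta$, and a polynomial $P=(1-e(G_k\xi))W(\xi)$ with $\deg W\le c_0G_k/4$, such that}
\begin{equation}\label{select}
\int|P|^2d\sigma=1,\qquad\int_{Z^c}|P|^2d\sigma\le2\varepsilon,\qquad\int|e(\xi)-e(\theta)|^2|P|^2d\sigma\ll G_k^{-2}.
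\end{equation}
Approximating $\mathbf1_Z$ in $L^2(\sigma)$, we find a polynomial $P_0$ with $\int_{Z^c}|P_0|^2d\sigma<\varepsilon\int_Z|P_0|^2d\sigma$. Choose $1/\varepsilon<k_1<k_2<\cdots$ in $\mathcal N_\varepsilon$, with bounded gaps, such that $\deg P_0+\sum_{i<j}G_{k_i}\le c_0G_{k_j}/8$ for all $j$. Put
\[
P_j=P_0\cdot\frac{1-e(G_{k_j}\xi)}2\prod_{i<j}\frac{1+e(G_{k_i}\xi)}2 .
\]
By telescoping,
\[
\sum_{j\ge1}|P_j|^2=|P_0|^2\Big(1-\prod_{i\ge1}\cos^2(\pi G_{k_i}\xi)\Big).
\]
The product vanishes unless $\|G_{k_i}\xi\|\to0$, and this happens for only countably many $\xi$ (cf.\ \cite{egg}). Indeed, let $B$ bound the ratios $G_{k_{i+1}}/G_{k_i}$. If $\xi\ne\xi'$ both satisfy $\|G_{k_i}\xi\|<1/(4B)$ for all $i\ge i_0$, then $G_{k_{i_0}}|\xi-\xi'|\ge1/(2B)$, since otherwise some $G_{k_i}|\xi-\xi'|$ would lie in $[1/(2B),1/2]$.

So $\sum_{j\ge1}|P_j|^2\le|P_0|^2$, with equality almost everywhere on $Z$. Hence some $j\ge1$ has $\int_{Z^c}|P_j|^2d\sigma<\varepsilon\int|P_j|^2d\sigma$. Let $k=k_j$, $N=\lfloor c_0G_k/8\rfloor$ and $w(\xi)=\sum_{n=0}^N\min(n,N-n)e(n\xi)$. By Parseval's identity, $cG_k^2\int|e(\xi)-1|^2|w|^2d\xi\le\int|w|^2d\xi$ for a constant $c>0$. For $P(\xi)=w(\xi-\theta)P_j(\xi)$, the inequality
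\[
\int\big(\varepsilon^{-1}\mathbf1_{Z^c}+cG_k^2|e(\xi)-e(\theta)|^2\big)|P|^2d\sigma<2\int|P|^2d\sigma
\]
therefore holds after integration over $\theta$. So it holds for some $\theta$, and normalizing $P$ gives \eqref{select}.

\emph{Step 2. Passage to a limit.}
Let $\varepsilon\to0$ along a sequence. Define functions on $[0,2]$ by
\[
\varphi_\varepsilon(n/G_M)=e(-n\theta)Pf(n),\qquad\chi_\varepsilon(n/G_M)=e(-n\theta)Pg(n)
\]
and linear interpolation. By \eqref{local} and \eqref{select}, these functions and their derivatives are bounded in $L^2[0,2]$. Along a subsequence they converge uniformly to continuous functions $\varphi$ and $\chi$. By \eqref{period} and the factor $1-e(G_k\xi)$ in $P$, we have $Pf(G_M+n)=Pf(n)=0$ for $0\le n\le c_0G_k/2$. Hence
\begin{equation}\label{vanish}
\varphi=0\quad\text{on }[0,a]\cup[1,1+a],\qquad a=c_0\beta^{-L}/4 .
\end{equation}

Let $\Lambda_\varepsilon$ be the image of the complex measure $e(\theta r_M(x)-\theta r'_{M'}(y))\mathbf1_{\mathcal B^c}\,d\nu$ under the map $(x,y)\mapsto(r_M(x),r'_{M'}(y))/G_M\in[0,1]^2$. Let $\rho_\varepsilon$ give to each point $u/G_M$, $|u|\le G_M$, the mass
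\[
G_M\,\nu\{\lev x\ge M,\ \lev\tau'^uy\ge M'\}=G_M\sum_{j,j'\ge0}\pi_{M+j,M'+j'}(\{u\}).
\]
The spacing of points of equal level gives
\[
G_M\,\pi_{M+j,M'+j'}([-G_M,G_M])\ll\min(\beta^{-j},\gamma^{-j'}),
\]
which is summable over $j,j'$. We may thus assume that $\Lambda_\varepsilon\to\Lambda$ and $\rho_\varepsilon\to\rho$ weakly, and that $G'_{M'}/G_M$ converges to a limit $t$. In the case of equal fields this is the number $t$ fixed above.

If $\rho$ had an atom, the same summable bound would show that some $t\gamma^{j'}\beta^{-j}$ is resonant. Lemma \ref{resonance} excludes this in both cases, so $\rho$ has no atoms. By invariance, $\nu\{r_M=n,\ r'_{M'}=n-u\}\le\rho_\varepsilon(\{u/G_M\})/G_M$. Hence $|\Lambda|$ is dominated by the image of $dy\,d\rho(u)$ under $(y,u)\mapsto(y+u,y)$. There is therefore an operator $K$ as in Lemma \ref{fourier} with
\[
\int v(x)\overline{v'(y)}\,d\Lambda=\int_0^1Kv\cdot\overline{v'}\,dy
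\]
for all continuous $v,v'$.

\emph{Step 3. The contradiction.}
Let $Q$ be a polynomial, depending on $\varepsilon$, with $\deg Q\le aG_M$ and $\sup|Q|=O(1)$. Then $QPf$ and $QPg$ are $R$-local. By \eqref{corr}, \eqref{select} and Lemma \ref{rare},
\begin{equation}\label{key}
\Big|\int_{\mathcal B^c}QPf\,\overline{QPg}\,d\nu\Big|\ge\frac\delta2\big(\|QPf\|_2^2+\|QPg\|_2^2\big)-o(1).
\end{equation}
For $Q=1$, this and \eqref{regular} give $|\int\varphi(x)\overline{\chi(y)}\,d\Lambda|\ge\delta/2$. So $\varphi$ does not vanish identically on $[0,1]$.

Next let $q$ be continuous and supported in $[0,a]$, and take
\[
Q(\xi)=G_M^{-1}\sum_nq(n/G_M)\,e(n(\xi-\theta)).
\]
Then $e(-n\theta)QPf(n)=\varphi_q(n/G_M)+o(1)$ uniformly for $n\le G_M$, and similarly for $g$. From \eqref{key}, \eqref{regular} and \eqref{local} we obtain
\[
\Big|\int_0^1K\varphi_q\cdot\overline{\chi_q}\,dy\Big|\ge c\int_0^1\big(|\varphi_q|^2+|\chi_q|^2\big)\,dy,
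\]
with $c>0$ independent of $q$. Replace $\varphi$ by $\varphi\mathbf1_{[0,1]}$. By \eqref{vanish} this function is continuous, and the new $\varphi_q$ agrees with the old one on $[0,1]$ and vanishes elsewhere. It follows that $\|K\varphi_q\|_2\ge2c\|\varphi_q\|_2$ for all $q$, contrary to Lemma \ref{fourier}.
\end{proof}

To pass to more than two factors we use a variant of Host's theorem on pairwise independent joinings \cite{host}. The idea is his; we prove the form that we need.

\begin{lemma}\label{host}
Let $\nu$ be a pairwise independent joining of three invertible systems $T_1,T_2,T_3$ whose product is ergodic. If $f_1,f_2,f_3$ are bounded and $f_1$ has mean zero, then
\[
\int f_1(T_1^nx_1)f_2(x_2)f_3(x_3)\,d\nu\to0\qquad(|n|\to\infty).
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the spectral measure of $f_i$. The integral $\int\prod_if_i(T_i^{n_i}x_i)\,d\nu$ is unchanged if the same integer is added to all $n_i$. Put $n_3=0$, condition on the first two coordinates and apply the spectral theorem. We see that the integral equals $\int e(\sum n_i\xi_i)\,d\omega$ for a complex measure $\omega$ on $\{\xi_1+\xi_2+\xi_3=0\}$. By symmetry, under $\rho=|\omega|$ each pair $(\xi_i,\xi_j)$ has a distribution absolutely continuous with respect to $\sigma_i\times\sigma_j$.

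The distribution of $\xi_1$ has no atoms. Indeed, $\sigma_2\times\sigma_3$ is purely atomic on each line $\xi_2+\xi_3=\mathrm{const}$. So such an atom would give an atom of $\rho$, and hence three eigenvalues with sum zero and $\xi_1\ne0$.

Let $\mathcal F$ be the $\sigma$-algebra of sets which are, modulo $\rho$, both $\xi_1$-measurable and $\xi_2$-measurable. It is purely atomic. Otherwise, splitting its non-atomic part into many sets of equal measure would place that part in a set of arbitrarily small measure for the product of the first two marginals. This contradicts absolute continuity.

Suppose that $e(n_j\,\cdot)\to\chi_i$ weakly in $L^2(\sigma_i)$ for $i=1,2,3$. Absolute continuity gives $\bar\chi_3=\chi_1\chi_2$ $\rho$-almost everywhere, and likewise for the other orders. Since $|\chi_i|\le1$, the three moduli coincide and take only the values $0$ and $1$. They are thus the indicator of a set in $\mathcal F$.

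Restrict $\rho$ to an atom of $\mathcal F$. By the above, every non-zero element of the weak closure of $\{e(n\xi_1):n\in\Z\}$ has modulus one. On these elements the weak and strong topologies agree, so they form a locally compact group $\Gamma$ with a dense cyclic subgroup. By Weil's lemma \cite[Theorem 9.1]{hr}, $\Gamma$ is compact or is a discrete copy of $\Z$. It is not compact, because Wiener's theorem places $0$ in the weak closure. Hence $e(n\xi_1)\to0$ weakly as $|n|\to\infty$. Summing over the atoms of $\mathcal F$ gives $\int e(n\xi_1)\,d\omega\to0$.
\end{proof}

Let $E(\beta)$ denote the eigenvalue group of the odometer with base $\beta$.

\begin{theorem}\label{main}
Let $\beta_1,\dots,\beta_s>1$ be pairwise unrelated real numbers. The product of their odometers is uniquely ergodic if and only if $E(\beta_1),\dots,E(\beta_s)$ are independent.
\end{theorem}

\begin{proof}
Necessity is clear, since a unique invariant measure is ergodic. Conversely, assume independence and let $\nu$ be invariant. By Lemma \ref{measure} it is a joining, which settles $s=1$.

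For $s=2$, apply Theorem \ref{two} to a function $f$ of mean zero. An atom of $\omega$ would be a non-zero element of $E(\beta_1)\cap E(\beta_2)$. So $\omega=0$, and $\nu$ is the product measure.

Let $s\ge3$. By induction any $s-1$ coordinates are independent. So Lemma \ref{host} applies to the first odometer, the second, and the product of the others. Let $A$ be a cylinder in the first factor and $B$ a product of cylinders in the remaining ones. Let $\boldsymbol\mu$ be the product measure. For large $j$, if $x\in A$ and $x_j\ne0$, then $\tau^{-G_j}x\in A$, because $\tau^{-G_j}$ just lowers $x_j$ by one. Hence
\[
\nu\big((A\cap\{x_j\ne0\})\times B\big)\le\nu(\tau^{G_j}A\times B)\to\boldsymbol\mu(A\times B).
\]
For a small $\kappa>0$, there are at most $\beta_1^{J/2}$ digit words of length $J$ with fewer than $\kappa J$ non-zero digits. By \eqref{mu}, their cylinders have total measure $o(1)$. Averaging over $j<J$ therefore gives $\kappa\nu(A\times B)\le\boldsymbol\mu(A\times B)$. So $\nu$ is absolutely continuous with respect to the ergodic measure $\boldsymbol\mu$, and $\nu=\boldsymbol\mu$.
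\end{proof}

\begin{remark}
Some restriction on the bases is necessary: by Lemma \ref{eigen} below there are bases with $E(\beta)=0$, and such a base can be taken twice. Theorem \ref{main} leaves open the case of distinct related bases. There are only countably many such pairs, and they consist of algebraic numbers.
\end{remark}

\section{Uniform distribution of $\boldsymbol\beta$-adic Halton sequences}

The Monna map $\phi_\beta(x)=\sum_{j\ge0}x_j\beta^{-j-1}$ produces a u.d.\ sequence in the unit interval only for special bases. In \cite[Lemma 1 and Remark 1]{hit} the possible cases are reduced to the following two families:
\begin{align*}
\text{type I:}\quad&\beta^d=b(\beta^{d-1}+\dots+1),&&b,d\ge1,\ (b,d)\ne(1,1),\\
\text{type II:}\quad&\beta^d=b\beta^{d-1}+(b-1)(\beta^{d-2}+\dots+\beta)+b,&&b\ge1,\ d\ge3 .
\end{align*}
In both cases $(G_k)$ satisfies the corresponding linear recurrence. To include all bases we put
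\[
\psi_\beta(x)=\mu\{y\in\K:\ y_0y_1\ldots<x_0x_1\ldots\ \text{lexicographically}\},
\]
and call $(\psi_{\beta_1}(n),\dots,\psi_{\beta_s}(n))_{n\ge0}$ the $\boldsymbol\beta$-adic Halton sequence. By the next lemma, this is the sequence of \cite{hit} for bases of type I or II. For other bases it differs in general from the construction in \cite{nino}.

\begin{lemma}\label{monna}
The map $\psi_\beta$ is continuous, is injective outside a countable set, and carries $\mu$ to Lebesgue measure. If $\beta$ is of type I or II, then $\psi_\beta=\phi_\beta$.
\end{lemma}

\begin{proof}
By \eqref{mu}, $\mu$ has full support and no atoms, and $\psi_\beta$ is its distribution function. This gives the first assertion.

By Parry's criterion \cite{parry}, the admissible words for type I are the words over $\{0,\dots,b\}$ which avoid $b^d$. For type II they are those which avoid $b(b-1)^jb$ for $0\le j\le d-2$. Both languages are invariant under reversal, so (F2) also holds for the words $x_0\dots x_{k-1}$. As in \eqref{full}, a word $x_0\dots x_{j-1}c$ with $c<x_j$ can then be followed by any admissible word. By Lemma \ref{measure}, its cylinder has measure $\lim_kG_{k-j-1}/G_k=\beta^{-j-1}$. These cylinders partition $\{y<x\}$.
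\end{proof}

\begin{theorem}\label{halton}
Let $\beta_1,\dots,\beta_s>1$ be pairwise unrelated real numbers. The $\boldsymbol\beta$-adic Halton sequence is u.d.\ if and only if $E(\beta_1),\dots,E(\beta_s)$ are independent. The condition is necessary for related bases as well.
\end{theorem}

\begin{proof}
By Lemma \ref{measure}, every weak limit of the empirical measures of the orbit of $\mathbf0$ is a joining. By Lemma \ref{monna}, the sequence is u.d.\ exactly when all these limits equal the product measure. So sufficiency follows from Theorem \ref{main}.

Suppose that $\theta_1+\dots+\theta_s=0$ non-trivially, and let $\chi_i$ be corresponding eigenfunctions of modulus one. Choose cylinder functions with $|f_i|\le1$ and $\|f_i-\chi_i\|_1<\varepsilon$. For large $N$, take $m$ with $N\le G_m\ll N$ in the $i$-th system. The set $\{r_m(\tau^{N-1}x)=N-1\}$ has measure $\gg1/N$, and $\tau^n$ maps it into $\{r_m=n\}$ for $n<N$. So it contains a point $x$ with
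\[
\sum_{n<N}|f_i(n)-e(n\theta_i)\chi_i(x)|\ll\varepsilon N,
\]
where the constant depends only on $\beta_i$. Thus $|\frac1N\sum_{n<N}\prod_if_i(n)|\ge1-O(\varepsilon)$, whereas $|\prod_i\int f_i\,d\mu_i|\le\varepsilon$. For small $\varepsilon$ this shows that the sequence is not u.d.
\end{proof}

To apply the criterion we use the familiar implication
\begin{equation}\label{nec}
\theta\in E(\beta)\quad\Longrightarrow\quad\|\theta G_k\|\to0 .
\end{equation}
Indeed, $\mu(x_k\ne0)\gg1$ by \eqref{mu}, and on this set a given cylinder function is unchanged by $\tau^{-G_k}$ once $k$ is large. Approximating an eigenfunction by cylinder functions gives \eqref{nec}.

\begin{theorem}\label{ae}
If pairwise unrelated bases $\beta_1,\dots,\beta_s$ give a u.d.\ Halton sequence, then so do $\beta_1,\dots,\beta_s,\beta$ for almost every $\beta>1$. In particular, in every dimension the Halton sequence is u.d.\ for almost all $\boldsymbol\beta$.
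\end{theorem}

\begin{proof}
The group $E(\beta_1)+\dots+E(\beta_s)$ is countable, and so is the set of bases related to some $\beta_i$. By Theorem \ref{halton} and \eqref{nec}, it suffices to show that for fixed $\theta\notin\Z$ and $k_1$ the set
\[
S=\{\beta:\ \|\theta G_k\|<\|\theta\|/2\text{ for all }k\ge k_1\}
\]
has no density point. Let $\beta\in S$, and take a large $k$ with $a_k\ne0$. Put $p_j(z)=1-\sum_{i\le j}a_iz^{-i}$. Near $\beta$ the derivative of $p_k$ lies between two positive constants, and $0<p_k(\beta)\le\beta^{-k}$. So there is an interval of length $\gg\beta^{-k}$, within $O(\beta^{-k})$ of $\beta$, on which $-1<z^kp_k(z)<0$.

For $z$ in this interval and $j<k$ we have $0<z^jp_j(z)\le\beta^jp_j(\beta)\le1$. Hence the expansion of $1$ in base $z$ begins with $a_1\dots a_{k-1}(a_k-1)$. By \eqref{G}, the value of $G_k$ for $z$ is one less than for $\beta$. Therefore $z\notin S$, as required. The last assertion follows by induction and Fubini's theorem.
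\end{proof}

We finally return to types I and II. We call a base \emph{exceptional} if $\beta^d=\beta^{d-1}+1$ with $d\ge5$. The computation of eigenvalues below follows the usual method, as in \cite{glt}.

\begin{lemma}\label{eigen}
Let $\beta$ be of type I or II, and let $p$ be a prime.
\begin{itemize}
\item[(a)] $1/p\in E(\beta)$ if and only if $\beta$ is of type I and $p\mid b$.
\item[(b)] If $\beta$ is not exceptional, it is a Pisot number of degree $d$, and $\Z[\beta]/\Z\subset E(\beta)\subset\Q(\beta)/\Z$.
\item[(c)] If $\beta$ is exceptional, then $E(\beta)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the characteristic polynomial of the recurrence. If $\|\theta G_k\|\to0$, the integers nearest to $\theta G_k$ eventually satisfy the recurrence. So do the errors, which therefore decay exponentially. Then $\lim_ke(\theta r_k(x))$ is an eigenfunction, so \eqref{nec} is an equivalence here.

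(a) The initial values of $G_k$ give
\begin{equation}\label{gf}
\sum_{k\ge0}G_kz^k=\frac{1+z+\dots+z^{d-1}}{z^df(1/z)} .
\end{equation}
Thus $p$ divides all large $G_k$ exactly when the denominator divides the numerator modulo $p$. Comparing degrees, we need $p\mid b$. The denominator is then congruent to $1$ for type I. For type II it is congruent to $1+z^2+\dots+z^{d-1}$, which does not divide the numerator.

(b) For type I the first claim is Brauer's theorem \cite{brauer}, and for $x^3-x^2-1$ and $x^4-x^3-1$ it is well known. For type II with $b\ge2$ we have
\[
(x-1)f(x)=x^{d-1}\big(x^2-(b+1)x+1\big)-(x-b).
\]
If $|x|=1$ and $c=\operatorname{Re}x$, then
\[
|x^2-(b+1)x+1|^2-|x-b|^2=2(1-c)(b-2c)\ge0,
\]
with equality only at $x=1$. Apply Rouch\'e's theorem with $x-b$ multiplied by $t<1$, and let $t\to1$. This gives at least $d$ zeros of $(x-1)f$ in the closed unit disc. Since $f(1)\ne0$, the polynomial $f$ has $d-1$ zeros in the open disc. As $f(0)\ne0$, it is irreducible.

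It follows that $\beta^jG_k-G_{k+j}\to0$, so $\Z[\beta]/\Z\subset E(\beta)$. For the other inclusion, note that $f$ has simple roots, also in the exceptional case. So every rational solution of the recurrence has the form $\sum_{f(\alpha)=0}P(\alpha)\alpha^k$ with $P\in\Q[x]$. Let $P_0$ belong to $G_k$, and $P_1$ to the integers nearest to $\theta G_k$ for large $k$. Then
\begin{equation}\label{roots}
\theta P_0(\alpha)=P_1(\alpha)\qquad\text{for all roots with }|\alpha|\ge1 .
\end{equation}
Taking $\alpha=\beta$ gives $\theta\in\Q(\beta)$.

(c) Here the fraction \eqref{gf} is reduced, so $P_0(\alpha)\ne0$ for all roots. If $e(1/6)$ is a root, as it is for $d=5$, then \eqref{roots} gives $\theta\in\Q(\sqrt{-3})\cap\R=\Q$.

Otherwise $f$ has no root on the unit circle, since such a root satisfies $|x-1|=1$. By Ljunggren's theorem \cite{lj}, the roots of a trinomial $x^n\pm x^m\pm1$ which are not roots of unity are all conjugate. So $f$ is irreducible. By Osada's theorem \cite{osada}, an irreducible $x^d+ux+v$ with $\gcd((d-1)u,dv)=1$ has Galois group $S_d$. This applies to the reciprocal polynomial $x^d+x-1$. The base with $d=5$ is the real root of $x^3-x-1$, the smallest Pisot number \cite{siegel}. Our $\beta$ is smaller, so it has another conjugate $\alpha$ with $|\alpha|\ge1$. By \eqref{roots}, $\theta$ is fixed by the stabilizers of $\beta$ and of $\alpha$, which generate $S_d$.

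So $\theta\in\Q$ in either case, and (a) completes the proof.
\end{proof}

\begin{theorem}\label{families}
Let $\beta_1,\dots,\beta_s$ be any bases of type I or II, with parameters $b_i,d_i$. The sequence $(\phi_{\beta_1}(n),\dots,\phi_{\beta_s}(n))_{n\ge0}$ is u.d.\ if and only if
\begin{itemize}
\item[(i)] the exceptional bases are distinct;
\item[(ii)] the $b_i$ belonging to bases of type I are pairwise coprime;
\item[(iii)] the number $1$ and the powers $\beta_i^j$, $1\le j<d_i$, of the non-exceptional bases are linearly independent over $\Q$.
\end{itemize}
The same conditions characterize unique ergodicity of the product of the odometers.
\end{theorem}

\begin{proof}
Subgroups of $\R/\Z$ are independent exactly when no two contain the same element $1/p$, $p$ prime, and their images in $\R/\Q$ are independent. By Lemma \ref{eigen}, independence of the $E(\beta_i)$ is therefore equivalent to (ii) and (iii). Condition (i) is clearly necessary, and unique ergodicity implies uniform distribution. By Theorems \ref{main} and \ref{halton}, it remains to show that (i)--(iii) exclude a related pair $\beta,\gamma$. Suppose that $\beta^k=\gamma^l$ and $\Q(\beta)=\Q(\gamma)$.

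If neither base is exceptional, then both are integers by (iii). They are coprime by (ii), which is absurd.

Suppose that only $\beta$ is exceptional. Since $\beta$ strictly exceeds its conjugates in modulus and $\beta^k$ is a Pisot number, $\beta$ is a Pisot number. So it is the root of $x^3-x-1$, of discriminant $-23$. Then $\gamma$ is a cubic unit, hence a root of $x^3-x^2-x-1$ or of $x^3-x^2-1$. These have discriminants $-44$ and $-31$, so the fields differ.

Suppose that both are exceptional, with characteristic polynomials $f$ and $g$. Then $\eta=\beta^{1/l}=\gamma^{1/k}$ is a root of the trinomials $f(x^l)$ and $g(x^k)$. By Ljunggren's theorem, the number of conjugates of $\eta$ of modulus $\eta$ equals both $l$ and $k$. Hence $\beta=\gamma$, contrary to (i).
\end{proof}

\begin{remark}
For example, the roots $\beta_d>1$ of $x^d=x^{d-1}+1$, $d=1,\dots,s$, give a u.d.\ Halton sequence for every $s$. Condition (iii) holds because the fields for $d=2,3,4$ have the coprime discriminants $5$, $-31$ and $-283$.
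\end{remark}

\begin{remark}
For two non-exceptional bases, (iii) says that $\Q(\beta_1)\cap\Q(\beta_2)=\Q$. For $s\ge3$, independence of eigenvalue groups cannot in general be checked on pairs, as rotations by $\alpha$, $\alpha'$ and $\alpha+\alpha'$ show. We do not know whether, for bases of type I with coprime $b_i$, the pairwise hypotheses of \cite{hit,ist} imply (iii). By Theorem \ref{families}, they are sufficient precisely when they do.
\end{remark}

\end{document}
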